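# Cluster expansions with renormalized activities: a stability criterion and the sharp radius of convergence for colloids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jansen and Tsagkarogiannis proved that the cluster expansion of a binary mixture converges in the renormalized activity of the large objects. For spheres, their condition requires this activity to be exponentially small in the surface area. We replace the surface term by any stability function of the effective interaction, using a hypertree inequality for many-body interactions. This contains their theorem and answers their open question. For sphere mixtures we then determine the radius of absolute convergence up to a polynomial factor, including solvent activities at which the solvent's own expansion diverges. In dimensions two and three, for an ideal or dilute solvent, we determine it up to a constant factor.

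## 1. Known and new results

### 1.1 The criterion of Jansen and Tsagkarogiannis

We use the setting of [JT]. Large objects lie in $\mathbb X_\ell$ and small ones in $\mathbb X_s$. They have a possibly complex activity measure $\mu$ and a Mayer function $f\in[-1,0]$. The standing assumption is that, for some function $c_s\ge0$, the integral $\int_{\mathbb X_s}|f(y,y')|e^{c_s(y')}d|\mu|(y')$ is at most $c_s(y)$ for $y\in\mathbb X_s$ and finite for $y\in\mathbb X_\ell$.

A *cloud* is a tuple $Y=(y_1,\dots,y_n)$ of small objects. Clouds carry the measure $d\nu=\frac1{n!}\varphi^{\mathsf T}(Y)\,d\mu^n$, where $\varphi^{\mathsf T}$ is the Ursell function. Put
$$\zeta(x,Y)=\prod_j(1+f(x,y_j))-1,\qquad d\widehat\mu(x)=e^{\int\zeta(x,Y)d\nu(Y)}d\mu(x).$$
The effective energy of large objects $x_I=(x_i)_{i\in I}$ is
$$U(x_I)=-\int\phi(x_I,Y)\,d\nu(Y),\qquad \phi(x_I,Y)=\prod_{i\in I}(1+\zeta(x_i,Y))-1-\sum_{i\in I}\zeta(x_i,Y).\tag{1}$$
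Let $\psi_0=\prod_{i<j}(1+f(x_i,x_j))$ and $\psi=\psi_0e^{-U}$. A configuration is *admissible* if $\psi_0>0$.

In finite volume, the partition function of the mixture divided by that of the small objects is $\Xi=\sum_{m\ge0}\frac1{m!}\int\psi\,d\widehat\mu^m$ [JT, Prop. 3.3]. Define the truncation $\psi^{\mathsf T}$ by $\psi(x_I)=\sum_{\pi\in\Pi(I)}\prod_{A\in\pi}\psi^{\mathsf T}(x_A)$, where $\Pi(I)$ is the set of partitions of $I$. The goal is the estimate
$$1+\sum_{m\ge1}\frac1{m!}\int|\psi^{\mathsf T}(x,x_1,\dots,x_m)|\,d|\widehat\mu|^m\le e^{a(x)}.\tag{2}$$
If $\int e^ad|\widehat\mu|<\infty$, then (2) and the exponential formula give $\Xi=\exp\sum_{m\ge1}\frac1{m!}\int\psi^{\mathsf T}d\widehat\mu^m$, with absolute convergence.

The criterion of [JT] uses a function $\tilde\zeta\ge0$ such that, for admissible $x_1,\dots,x_k$ with $k\ge2$,
$$\prod_i|\zeta(x_i,Y)|\le\prod_i\tilde\zeta(x_i,Y),\tag{H1}$$
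$$|\zeta(x_1,Y)|\,\Big|\prod_{j\ge2}(1+\zeta(x_j,Y))-1\Big|\le\tilde\zeta(x_1,Y).\tag{H2}$$
Their main result [JT, Thms. 3.8, 3.9] gives (2) if there are finite $a,\beta\ge0$ with
$$\int\tilde\zeta(x',Y)e^{a(x')}d|\widehat\mu|(x')\le\beta(Y),\tag{3}$$
$$\int|f(x,x')|e^{a(x')}d|\widehat\mu|(x')+\int\tilde\zeta(x,Y)e^{\beta(Y)}d|\nu|(Y)\le a(x).\tag{4}$$

Their application is to hard spheres of radius $R$ in $\mathbb R^d$, in a solvent of spheres of radius $r$ and activity $\lambda$. The solvent is either ideal (the Asakura–Oosawa model, AO) or has hard cores (HS). Condition (4) requires the renormalized activity $\widehat z$ to satisfy
$$|\widehat z|\,|B(0,2R)|\le e^{-1-|\lambda|\Sigma},\qquad \Sigma=|B(0,R+r)\setminus B(0,R-r)|.$$
For $d=3$ the exponent has order $\lambda R^2r$. They ask whether order $\lambda Rr^2$ can be reached when the effective interaction is truly many-body [JT, Remark 6.5].

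### 1.2 Other known results

The later canonical-ensemble treatment [NST] also has a surface condition.

For pair potentials $v$ with stability constant $b$, Procacci and Yuhjtman [PY] obtain the radius $e^{-b-1}/\int(1-e^{-|v|})$. This gives $cR^{-d}e^{-b}$ for AO with $r/R<2/\sqrt3-1$, where there are no many-body terms. Jansen [J] relates the radius to the ground-state energy for pair potentials at low temperature, on the exponential scale.

Older many-body results include [Mo] for finite range and [PS] for hard spheres. Helmuth, Pappik and Perkins [HPP] treat repulsive finite-range interactions. Neumann [N] treats lattice gases, under a condition that implies local stability. The effective HS interaction is not repulsive, has infinite range, and has terms of all orders. I know of no earlier improvement of its surface exponent.

### 1.3 New results

All functions are measurable. Hypotheses and conclusions may be read almost everywhere.

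**Theorem 1.** *Assume (H1). Let $b\ge0$ satisfy $\operatorname{Re}U(x_I)\ge-\sum_{i\in I}b(x_i)$ for admissible $x_I$. Suppose finite functions $a,\beta\ge0$ satisfy (3) and*
$$b(x)+\int|f(x,x')|e^{a(x')}d|\widehat\mu|(x')+\int\tilde\zeta(x,Y)\big(e^{\beta(Y)}-1\big)d|\nu|(Y)\le a(x).\tag{5}$$
*Then (2) holds. Under (H2), the choice $b(x)=\int\tilde\zeta(x,Y)d|\nu|(Y)$ is allowed, and it turns (5) into (4).*

The estimates of [JT] that take absolute values inside the cloud integrals are extended in §3.2.

For spheres, take $d\ge2$ and units with $2r=1$. Write $M=R^{(d-1)/2}$ and $v=|B(0,1)|$. The radius of absolute convergence is
$$\mathcal R=\sup\Big\{s\ge0:\ \sum_{m\ge1}\frac{s^m}{(m-1)!}\int|\psi^{\mathsf T}(0,x_2,\dots,x_m)|\,dx_2\cdots dx_m<\infty\Big\}.$$

**Corollary 2.** *Let $R\ge r$ and $\lambda\in\mathbb C$. For HS assume $e|\lambda|v\le\theta<1$. With $c,C>0$ depending only on $d$ and $\theta$,*
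$$\mathcal R\ge\frac{c\,\exp(-C|\lambda|R^{(d-1)/2})}{R^d+|\lambda|R^{2d-2}}.$$

This answers the question of [JT] for both models and every size ratio.

The next theorem is for $\lambda>0$ and does not need the solvent expansion to converge. Let $Z(g)$ be the solvent partition function with activity function $g$, and let $\Omega_\eta$ be the open complex $\eta$-neighbourhood of $[0,\lambda]$. We assume:

**(Z)** For some $\eta>0$, $Z(g)\ne0$ for every boundedly supported $g:\mathbb R^d\to\Omega_{2\eta}$.

For AO this always holds, since $Z(g)=\exp\int g$. For HS it holds whenever $\lambda v<e$, by Michelen and Perkins [MP, Thm. 5]. See [G+] for related zero-freeness results at larger activities. In comparison, [JT] needs $\lambda v\le1/e$.

Put $S=R+\frac12$, $K_x=B(x,S)$ and $K_X=\bigcup_{x\in X}K_x$. If $z_R$ is the bare activity of the large spheres, define
$$F(A)=\lim_{V\uparrow\mathbb R^d}\log\frac{Z(\lambda1_{V\setminus A})}{Z(\lambda1_V)},\qquad \widehat z=z_Re^{F(K_0)},\qquad U(X)=|X|F(K_0)-F(K_X).$$
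The limit exists by Lemma 5. These definitions agree with §1.1 under its standing assumption. The optimal stability constant, the pair attraction at gap $h$, and its maximum are
$$b_R=\sup_{X\ne\emptyset\text{ admissible}}\frac{-U(X)}{|X|},\qquad \varepsilon(h)=-U(\{0,(2R+h)e_1\}),\qquad \varepsilon_R=\sup_{h\ge0}\varepsilon(h).$$
Let $\tau_d$ be the kissing number and $\tau_d^{\rm lat}$ the lattice kissing number.

**Theorem 3.** *Assume (Z). The following hold for $R\ge R_0$, with positive constants $c,C,R_0$ depending only on $d$ and $\lambda$.*

1. $cR^{-d}e^{-b_R}\le\mathcal R\le CM^de^{-b_R}$.
2. $\frac12\tau^{\rm lat}_d\varepsilon_R-1\le b_R\le\frac12\tau_d\varepsilon_R+1$. *The limit $\gamma(\lambda)=\lim_{R\to\infty}\varepsilon_R/M$ exists and is given by (17).*
3. *Let $d\in\{2,3\}$. For HS assume also $\lambda\le\lambda_0(d)$, a positive constant. Then*
$$cM^de^{-\tau_d\varepsilon(0)/2}\le\mathcal R\le CM^de^{-\tau_d\varepsilon(0)/2}.$$

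The two kissing numbers agree for $d=2,3,4,8,24$. In these dimensions, therefore, $M^{-1}\log\mathcal R\to-\tau_d\gamma(\lambda)/2$.

For AO in $d=3$ we have $\varepsilon(0)=\frac{2\pi}3\lambda r^2(3R+2r)$. So at fixed $\lambda$ and $r$,
$$\mathcal R\asymp R^3\exp(-12\pi\lambda r^2R).$$
The bound of [JT] is at most $CR^{-3}\exp(-8\pi\lambda rR^2)$. Even in this pairwise case, our result exceeds the bound of [PY] by a factor of order $R^6$.

Our upper bounds concern absolute convergence and zeros of partition functions. We make no claim about analytic continuation of the infinite-volume pressure beyond $\mathcal R$.

## 2. A hypertree inequality

In this section $f\in[-1,0]$ and $\widehat\mu$ are arbitrary. The energy $U$ is any symmetric complex function of admissible configurations that vanishes on configurations of at most one point. We write $U(I)$ for $U(x_I)$, and $b(I)=\sum_{i\in I}b(x_i)$.

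For disjoint $J,X$ with admissible union, put
$$D_JU(X)=\sum_{L\subset J}(-1)^{|J\setminus L|}U(X\cup L),\qquad W_J=D_JU(\emptyset).$$
Möbius inversion gives $U(I)=\sum_{J\subset I}W_J$ and $D_JU(X)=\sum_{L\subset X}W_{J\cup L}$.

A *hypertree* on $I$ is a family of subsets of size at least two whose incidence graph with $I$ is a tree. Let $\mathcal T(I)$ be the set of hypertrees on $I$.

**Theorem 4.** *Let $b\ge0$, and let $w\ge0$ be a symmetric function of configurations. Suppose that on admissible configurations*
$$\operatorname{Re}U(I)\ge-b(I),\qquad |D_JU(X)|\le w(J)\quad(|J|\ge2).$$
*Put $\kappa(J)=\psi_0(J)w(J)+1_{|J|=2}|f(J)|$. Then for every nonempty configuration*
$$|\psi^{\mathsf T}(I)|\le e^{b(I)}\sum_{T\in\mathcal T(I)}\prod_{J\in T}\kappa(J).\tag{6}$$
*Moreover, (2) holds for any finite function $a$ with*
$$b(x)+\sum_{k\ge1}\frac1{k!}\int\kappa(x,x_1,\dots,x_k)\prod_{j=1}^ke^{a(x_j)}d|\widehat\mu|(x_j)\le a(x).\tag{7}$$

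For pair interactions, (6) is a bound of Brydges–Federbush type; see [PU]. The proof extends the differential equation of Brydges and Kennedy [BK] to many-body energies. We apply it only to admissible configurations and expand the repulsion afterwards, so stability is never needed for overlapping objects.

We need two elementary facts.

*Transversals.* A transversal of disjoint sets $A_1,\dots,A_k$ is a set consisting of one element of each. If $k\ge2$ and the disjoint union $I=X\cup A_1\cup\dots\cup A_k$ is admissible, then
$$\Big|\sum_{J\subset I:\ J\cap A_l\neq\emptyset\ \forall l}W_J\Big|\le\sum_{J_0\text{ transversal}}w(J_0).\tag{8}$$
To see this, classify $J$ by the largest elements $i_l$ of the sets $J\cap A_l$. The terms with given $J_0=\{i_1,\dots,i_k\}$ sum to $D_{J_0}U\big(X\cup\bigcup_l\{i\in A_l:i<i_l\}\big)$.

*Composition.* Let $\Psi$ be a function of families of disjoint sets, with truncation $\Psi^{\mathsf T}$. Then
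$$\psi(I)=\sum_{\pi\in\Pi(I)}\Psi(\pi)\prod_{A\in\pi}g(A)\ \text{ for all }I\quad\Longrightarrow\quad\psi^{\mathsf T}(I)=\sum_{\pi\in\Pi(I)}\Psi^{\mathsf T}(\pi)\prod_{A\in\pi}g(A).\tag{9}$$
Indeed, the last expression satisfies the relation that uniquely defines $\psi^{\mathsf T}$: sum first over the ways of grouping the blocks of $\pi$.

**Proof of Theorem 4.** *Step 1: admissible sets.* Let $I$ be admissible and let $u_t$ be the truncation of $e^{-tU}$. For a family $\pi$ of disjoint nonempty sets, let $U[\pi]$ be the sum of $W_J$ over those $J\subset\bigcup\pi$ that meet every block. We claim that
$$\partial_tu_t(I)=-\sum_{\pi\in\Pi(I)}U[\pi]\prod_{A\in\pi}u_t(A).\tag{10}$$
Call the right side $g_t(I)$. For every $\pi\in\Pi(I)$ we have $\sum_{\emptyset\ne\sigma\subset\pi}U[\sigma]=U(I)$. Hence
$$\sum_{\emptyset\ne L\subset I}g_t(L)e^{-tU(I\setminus L)}=-\sum_{\pi\in\Pi(I)}\prod_{A\in\pi}u_t(A)\sum_{\emptyset\ne\sigma\subset\pi}U[\sigma]=-U(I)e^{-tU(I)}.$$
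Differentiating $e^{-tU(I)}=\sum_\pi\prod_Au_t(A)$ gives the same identity with $\partial_tu_t$ in place of $g_t$. Induction on $|I|$ proves (10).

Let $P_t(I)=\sum_{T\in\mathcal T(I)}\prod_{J\in T}tw(J)$. Deleting a marked hyperedge splits a hypertree into hypertrees, and the marked edge is a transversal of their vertex sets. Therefore
$$\partial_tP_t(I)=\sum_{\pi\in\Pi(I),\,|\pi|\ge2}\ \sum_{J\text{ transversal of }\pi}w(J)\prod_{A\in\pi}P_t(A).\tag{11}$$
For $|I|\ge2$ we have $u_0(I)=P_0(I)=0$. Since $U[\{I\}]=U(I)$, equation (10) gives
$$u_t(I)=-\int_0^te^{-(t-s)U(I)}\sum_{|\pi|\ge2}U[\pi]\prod_{A\in\pi}u_s(A)\,ds.$$
For singletons, $u_t=P_t=1$. Stability, (8), (11) and induction on $|I|$ now give $|u_t(I)|\le e^{tb(I)}P_t(I)$.

*Step 2: the repulsion.* Let $g(A)=\psi_0(A)u_1(A)$ for admissible $A$, and $g(A)=0$ otherwise. Two edges of a hypertree share no pair, so $\psi_0(A)\le\prod_{J\in T}\psi_0(J)$ for $T\in\mathcal T(A)$. Thus
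$$|g(A)|\le e^{b(A)}\sum_{T\in\mathcal T(A)}\prod_{J\in T}\psi_0(J)w(J).$$
Put $f(A,A')=\prod_{i\in A,j\in A'}(1+f(x_i,x_j))-1$ and $\Psi(\pi)=\prod_{\{A,A'\}\subset\pi}(1+f(A,A'))$. The hypothesis of (9) holds for every $I$; both sides vanish if $I$ is not admissible.

Since $f(A,A')\in[-1,0]$, Penrose's inequality [P] bounds $|\Psi^{\mathsf T}(\pi)|$ by the sum over trees on $\pi$ of $\prod|f(A,A')|$. Also $|f(A,A')|\le\sum_{i\in A,j\in A'}|f(x_i,x_j)|$.

Insert these bounds into (9). Each resulting term is specified by a hypertree on $I$ together with a set of its two-element edges, namely those carrying a factor $|f|$. Deleting those edges recovers $\pi$. Summing over this set of edges gives (6).

*Step 3: summation.* Let $G_n(x)$ be the exponential generating function, with respect to $|\widehat\mu|$, of hypertrees of depth at most $n$ rooted at $x$, with vertex weights $e^b$ and edge weights $\kappa$. Then $G_0=e^b$. Decomposing at the root gives
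$$G_{n+1}(x)=\exp\Big(b(x)+\sum_{k\ge1}\frac1{k!}\int\kappa(x,x_1,\dots,x_k)\prod_jG_n(x_j)\,d|\widehat\mu|(x_j)\Big).$$
By (7) and induction, $G_n\le e^a$. Let $n\to\infty$ and use (6). ∎

## 3. Binary mixtures

### 3.1 Proof of Theorem 1

For the energy (1) and $|J|\ge2$,
$$D_JU(X)=-\int\prod_{j\in J}\zeta(x_j,Y)\prod_{i\in X}(1+\zeta(x_i,Y))\,d\nu(Y).$$
By (H1) we may take $w(J)=\int\prod_{j\in J}\tilde\zeta(x_j,Y)\,d|\nu|(Y)$. By (3), its contribution to (7) is at most $\int\tilde\zeta(x,Y)(e^{\beta(Y)}-1)d|\nu|(Y)$. So (5) implies (7), and hence (2).

For the last assertion, let $\mathsf N$ be a sum of independent Bernoulli variables with means $p_i=|\zeta(x_i,Y)|$. Then $\phi=\mathbb E(\mathsf N-1)_+$. Since $(\mathsf N-1)_+$ is at most $\binom{\mathsf N}2$ and at most $\mathsf N1_{\mathsf N\ge2}$,
$$0\le\phi\le\sum_{i<j}p_ip_j,\qquad \phi\le\sum_ip_i\Big(1-\prod_{j\ne i}(1-p_j)\Big).\tag{12}$$
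Under (H2), the last sum is at most $\sum_i\tilde\zeta(x_i,Y)$ on admissible configurations. ∎

### 3.2 Absolute values inside the cloud integrals

Theorem 3.8 of [JT] bounds the larger quantity
$$\bar\psi(I)=\sum_{n\ge0}\frac1{n!}\int|\varphi_*^{\mathsf T}(x_I;Y_1,\dots,Y_n)|\,d|\nu|^n.$$
Here $\varphi^{\mathsf T}_*$ is the sum over connected graphs on large objects and clouds, with edge weights $f$ and $\zeta$, no edge between clouds, and every cloud of degree at least two.

Theorem 1 also holds for $\bar\psi$, provided $\int\phi(x_I,Y)d|\nu|\le b(I)$ on admissible sets. Both the choice that recovers (4) and the choice in §3.3 satisfy this.

To prove it, let $\bar u_t$ be $\bar\psi$ computed without $f$-edges and with $t|\nu|$ in place of $|\nu|$. Deleting the last cloud from a graph splits $I$ into a partition $\pi$. The possible edges at that cloud sum to $\phi$ if $|\pi|=1$. Otherwise they sum to $\prod_{A\in\pi}\big(\prod_{i\in A}(1+\zeta(x_i,Y))-1\big)$. So for admissible $I$, coefficientwise in $t$,
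$$\partial_t\bar u_t(I)\le b(I)\bar u_t(I)+\sum_{|\pi|\ge2}\sum_{J\text{ transversal}}w(J)\prod_{A\in\pi}\bar u_t(A).$$
By (11), $\bar u_t(I)\le e^{tb(I)}P_t(I)$. Summing the $f$-edges at fixed clouds gives $\bar\psi(I)\le\sum_\pi|\Psi^{\mathsf T}(\pi)|\prod_A\psi_0(A)\bar u_1(A)$. Steps 2 and 3 then apply unchanged.

Under (H2), apply the same deletion to a distinguished cloud $Y$ and use $\phi\le\sum_i\tilde\zeta(x_i,Y)$. The majorant becomes a sum over nonempty sets of rooted hypertrees, each attached to $Y$ by a factor $\tilde\zeta$. This gives the cloud-rooted bound $e^{\beta(Y)}-1$ of [JT] as well.

### 3.3 Proof of Corollary 2

The measure $\nu$ is carried by clouds that are connected by steps shorter than 1. By Penrose's inequality,
$$m_n:=\frac{|\lambda|^n}{n!}\int|\varphi^{\mathsf T}(0,y_2,\dots,y_n)|\,dy\le\frac{|\lambda|^nn^{n-2}v^{n-1}}{n!}\le|\lambda|\theta^{n-1}.$$
For AO, only $m_1=|\lambda|$ is nonzero.

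As in [JT], let $\tilde\zeta(x,Y)$ indicate that $Y$ meets the shell $K_x\setminus B(x,R-\frac12)$. A connected cloud that meets $K_x$ and $K_{x'}$, with $|x-x'|\ge2R$, must meet this shell. So (H1) holds.

Fix an $n$-point cloud and admissible $x,x'$. The translations for which the cloud meets both $K_x$ and $K_{x'}$ form a union of $n^2$ sets. Each is the intersection of two balls of radius $S$ whose centres are at least $2S-n$ apart, so each has volume at most $Cn(Sn)^{(d-1)/2}$. All are empty unless $|x-x'|<2R+n$. An admissible configuration contains at most $(3+2n)^d$ such points $x'$.

Summing against $m_n$ and using the first bound in (12), we may take $b=C|\lambda|M$.

Choose $a=b+1$, $\xi=|\widehat z|e^a$, and $\beta(Y)=\xi\Sigma n$ for an $n$-point cloud. Then (3) holds, and (5) follows from
$$\xi|B(0,2R)|+\sum_nm_n\,n\Sigma\,(e^{\xi\Sigma n}-1)\le1.$$
Since $\Sigma\le CR^{d-1}$, this holds when $\xi\le c/(R^d+|\lambda|R^{2d-2})$. ∎

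## 4. The effective interaction under (Z)

From now on (Z) holds and $R$ is large. Positive constants $c,C$ may change from line to line. They never depend on $R$, on regions or on configurations.

The functions $g$ in (Z) form a convex set, so $\log Z(g)$ is well defined, with $\log Z(0)=0$. We first show that
$$|\log Z(g)-\log Z(g')|\le C\|g-g'\|_1\quad\text{for $g,g'$ with values in }\Omega_\eta.\tag{13}$$
This is clear for AO. For HS, let $p$ be supported in a set of diameter less than 1. Then $s\mapsto Z(g+sp)$ is affine and has no zero for $|s|\,\|p\|_\infty\le\eta$. Its logarithmic derivative at $0$ is therefore at most $\|p\|_\infty/\eta$ in modulus.

Partition $B(y,1)$ into boundedly many such sets, and integrate along the segment from $g$ to $g1_{B(y,1)^c}$. This gives $|Z(g1_{B(y,1)^c})/Z(g)|\le C$. That ratio is the functional derivative of $\log Z$ at $y$, which proves (13).

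For bounded Borel sets $V,A_1,\dots,A_k$, define
$$\Delta_V(A_1,\dots,A_k;z)=\sum_{L\subset\{1,\dots,k\}}(-1)^{k-|L|}\log Z\big(z1_{V\setminus\bigcup_{i\in L}A_i}\big).$$
Let $N$ be the least size of a set that meets every $A_i$ and is connected by steps shorter than 1. The next proof uses the classical method of deriving decay from analyticity through the Schwarz lemma; see [DIS].

**Lemma 5.** *There is a neighbourhood $\Omega=\Omega_{\eta'}$ with the following property. If no point lies in three of the $A_i$, then*
$$|\Delta_V(A_1,\dots,A_k;z)|\le C^k|A_1|e^{-cN},$$
*uniformly for $z$ in compact subsets of $\Omega$. For unbounded $V$, the limit along bounded exhaustions exists, is holomorphic in $\Omega$, and obeys the same bound.*

**Proof.** Put $g_t=z1_V\prod_{i\ge2}(1-t_i1_{A_i})$. At most two factors of the product differ from 1 at any point. So for small $\eta'$, the function $g_t$ takes values in $\Omega_\eta$ whenever $z\in\Omega$ and each $t_i$ is within $\eta'$ of $[0,1]$.

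By (13), $H(t)=\log Z(g_t1_{A_1^c})-\log Z(g_t)$ is bounded by $C|A_1|$. Since $\Delta_V=\int_{[0,1]^{k-1}}\partial_{t_2}\cdots\partial_{t_k}H\,dt$, Cauchy's estimate gives $|\Delta_V|\le C^k|A_1|$ on $\Omega$.

Near $z=0$, Mayer's series gives
$$\Delta_V=(-1)^k\sum_{n\ge1}\frac{z^n}{n!}\int_{V^n}\varphi^{\mathsf T}(Y)\,1\{Y\text{ meets every }A_i\}\,dY.\tag{14}$$
This vanishes to order at least $N$. Let $\chi$ map $\Omega$ conformally onto the unit disc, with $\chi(0)=0$. The Schwarz lemma gives $|\Delta_V|\le C^k|A_1||\chi(z)|^N$. Each coefficient in (14) is eventually constant along an exhaustion, so Vitali's theorem gives the limit. ∎

Extend $\varepsilon$ to complex activities by $\varepsilon(h,z)=\Delta_{\mathbb R^d}(A_h,K_0;z)$, where $A_h=K_{(2R+h)e_1}$.

**Lemma 6.** *For $h,h'\ge0$, uniformly on compact subsets of $\Omega$,*
$$|\varepsilon(h,z)|\le CMe^{-ch},\qquad|\varepsilon(h,z)-\varepsilon(h',z)|\le CM|h-h'|.$$

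**Proof.** For disjoint $A,A'$ we have $\Delta_V(A\cup A',K_0)=\Delta_V(A,K_0)+\Delta_{V\setminus A}(A',K_0)$. Cut $A$ into unit layers according to distance from $K_0$ and apply Lemma 5. With $y^1$ the first coordinate of $y$, this gives
$$|\Delta_V(A,K_0)|\le C\int_Ae^{-c\operatorname{dist}(y,K_0)}dy\le C\int_Ae^{-c(y^1-S)}dy.$$
By the same additivity, $|\varepsilon(h,z)-\varepsilon(h',z)|$ is bounded by the last expression with $A=A_h\triangle A_{h'}$.

Consider the line parallel to $e_1$ with transverse coordinate $u$. On it, $A_h$ lies in $\{y^1-S\ge h-1+|u|^2/(2S)\}$, and $A_h\triangle A_{h'}$ has length at most $2|h-h'|$. Both claims follow from $\int e^{-c|u|^2/(2S)}du\le CM$. ∎

Fix a lattice with kissing number $\tau_d^{\rm lat}$. Choose $\delta=\delta(d)\in(0,1)$ so small that:

- the second shortest distance in the lattice is at least $1+\delta$ times the shortest;
- in an admissible configuration, each point has at most $\tau_d$ others within distance $(2+\delta)R$.

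The second property holds for small $\delta$ by compactness. Call two points *near* if their distance is less than $(2+\delta)R$.

**Lemma 7.** *For a suitable $c>0$, put $q(x)=e^{-c|x|}1_{|x|\ge2R}$ and*
$$w^*(J)=\max\prod_{i\in\mathbb Z/k}q(x_i-x_{i+1}),$$
*where the maximum is over orderings $x_1,\dots,x_k$ of $J$. If $X\cup J$ is admissible, $k\ge2$, and $J$ is not a near pair, then $|D_JU(X)|\le w^*(J)$.*

**Proof.** For three admissible centres and any $y$,
$$12R^2\le\sum_{i<j}|x_i-x_j|^2\le3\sum_i|x_i-y|^2.$$
So for $R\ge10$, some centre is at distance at least $2R/\sqrt3\ge S+R/10$ from $y$. In particular, no point lies in three of the balls. Lemma 5 therefore applies to $D_JU(X)=-\Delta_{\mathbb R^d\setminus K_X}((K_x)_{x\in J};\lambda)$.

We claim that $N\ge c\sum_{i\in\mathbb Z/k}|x_i-x_{i+1}|$ for some ordering. For $k=2$, this follows from $N\ge|x_1-x_2|-2S$ and $|x_1-x_2|\ge(2+\delta)R$.

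For $k\ge3$, take a connected set of size $N$ containing points $y_i\in K_{x_i}$. Walking around a spanning tree gives an ordering with $\sum_i|y_i-y_{i+1}|\le2N$. The three-centre inequality at $y=y_i$ gives $|y_{i-1}-y_i|+|y_i-y_{i+1}|\ge R/10$. Hence $kR\le40N$, and
$$\sum_i|x_i-x_{i+1}|\le2N+2Sk\le86N.$$

This proves the claim. The sum is at least $2Rk$, so for large $R$ half of the exponential decay absorbs the prefactor $C^k|K_0|$. ∎

We have $\|q\|_1\to0$ as $R\to\infty$. By a packing bound, also $\sup_x\sum_{x'\in X}q(x-x')\to0$, uniformly in admissible $X$. Bound $w^*$ by the sum over paths from a given point of $J$, dropping the closing edge. For large $R$ this gives
$$\frac1{k!}\int w^*(x,x_1,\dots,x_k)\,dx_1\cdots dx_k\le\|q\|_1^k,\qquad\sum_{J\subset X\text{ not a near pair}}|W_J|\le|X|.\tag{15}$$
In particular, writing $h_{ij}=|x_i-x_j|-2R$,
$$\Big|U(X)+\sum_{\{i,j\}\text{ near}}\varepsilon(h_{ij})\Big|\le|X|.\tag{16}$$

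**Relation to the pressure of the mixture.** For $\lambda>0$, $\log Z(\lambda1_V)$ is additive over sets at distance at least 1. It changes by at most $\lambda$ times the volume removed from $V$. Remove a corridor of width $S+1$ around a cube $\Lambda$ of side $L$. At fixed $R$ this shows, uniformly in $X\subset\Lambda$, that
$$F(K_X)=\log\frac{Z(\lambda1_{\Lambda\setminus K_X})}{Z(\lambda1_\Lambda)}+O(L^{d-1}).$$
So for $0\le\widehat z<\mathcal R$, dominated convergence shows that the pressure of the mixture is that of the solvent plus $\sum_{m\ge1}\frac{\widehat z^m}{m!}\int\psi^{\mathsf T}(0,x_2,\dots,x_m)\,dx$.

## 5. Proof of Theorem 3

### 5.1 The stability constant: part 2

Lemma 6 gives $\varepsilon_R\ge0$, so (16) gives $b_R\le\frac12\tau_d\varepsilon_R+1$.

For $0\le h<\delta R$, scale the chosen lattice to minimal distance $2R+h$. Its near pairs are exactly its nearest neighbours. Applying (16) to large pieces gives $b_R\ge\frac12\tau_d^{\rm lat}\varepsilon(h)-1$. For $h\ge\delta R$, the same inequality follows from Lemma 6 and $b_R\ge0$.

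To compute the limit, centre the two balls at $\pm(R+h/2)e_1$. Fix a connected cloud $Y=(0,y_2,\dots,y_n)$ and translate it by $(s,\sqrt R\,u)\in\mathbb R\times\mathbb R^{d-1}$. The Jacobian is $M$. If the translate meets both balls, then $(s,u)$ lies in a bounded set depending only on $n$ and $h$.

As $R\to\infty$, the conditions for meeting the two balls become
$$s+\min_jy_j^1<\tfrac12(1-h-|u|^2),\qquad s+\max_jy_j^1>-\tfrac12(1-h-|u|^2).$$
They define an interval in $s$ of length $(\operatorname{wid}Y+1-h-|u|^2)_+$, where $\operatorname{wid}Y=\max_jy_j^1-\min_jy_j^1$.

By (14) and dominated convergence, every Taylor coefficient of $\varepsilon(h,z)/M$ converges. By Lemma 6 and Vitali's theorem, $\varepsilon(h,z)/M$ converges on $\Omega$ to a holomorphic function $\Gamma(h,z)$. Lemma 6 also makes the convergence uniform in $h\ge0$. Hence
$$\gamma(\lambda)=\sup_{h\ge0}\Gamma(h,\lambda),\qquad\Gamma(h,z)=\frac{2\omega_{d-1}}{d+1}\sum_{n\ge1}\frac{z^n}{n!}\int\varphi^{\mathsf T}(Y)(\operatorname{wid}Y+1-h)_+^{\frac{d+1}2}dy_2\cdots dy_n.\tag{17}$$
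Here $\omega_{d-1}$ is the volume of the unit ball of $\mathbb R^{d-1}$, and the series is continued analytically from $z=0$. This is a rigorous form of Derjaguin's approximation. ∎

### 5.2 The upper bound in part 1

Choose an admissible $X=\{x_1,\dots,x_n\}$ with $-U(X)\ge n(b_R-1)$. Put $\ell=1/M$, and let $\Lambda$ be the union of the balls $B((1+\ell/R)x_i,\ell)$.

Let $X'$ have one point in each ball. No distance in $X'$ is smaller than the corresponding distance in $X$, so $X'$ is admissible and has no new near pairs. The distance of a near pair of $X$ grows by at most $5\ell$. Pairs that cease to be near have $|\varepsilon|\le1$. By (16) and Lemma 6, $-U(X')\ge n(b_R-C)$.

Each ball holds at most one centre. So the effective partition function $\Xi_\Lambda(\widehat z)$ is a polynomial of degree $n$, with constant term 1 and leading coefficient at least $(c\ell^de^{b_R})^n$. It therefore has a zero of modulus at most $CM^de^{-b_R}$. For $|\widehat z|<\mathcal R$ it is the exponential of a convergent series and cannot vanish. ∎

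### 5.3 The lower bound in part 1

Tile $\mathbb R^d$ by cubes of diameter $R$. Each cube holds at most one centre of an admissible configuration.

**Proposition 8.** *Suppose $\int_{Q_1\times\dots\times Q_n}\psi\le t^n$ for all $n$ and all distinct cubes $Q_1,\dots,Q_n$. Then $\mathcal R\ge c/t$.*

**Proof.** We group the spheres into physical clusters, as in [H]. A *droplet* is an admissible configuration that is connected under the near relation. Fix $s>0$, and give ordered $n$-point droplets the measure $d\mu'=\frac{s^n}{n!}\psi\,dx$. Put
$$\Theta=\sum_{n\ge1}\frac{(e^3s)^n}{(n-1)!}\int_{\rm droplets}\psi(0,x_2,\dots,x_n)\,dx_2\cdots dx_n.$$
Translation invariance gives, for $g\ge0$,
$$\int\sum_{x\in A}g(x)\,e^{3|A|}d\mu'(A)=\Theta\int g.\tag{18}$$

Call two cubes adjacent if their distance is less than $3R$. This graph has bounded degree. A droplet occupies a connected set of cubes, and at most $C^n$ connected sets of size $n$ contain a given cube $Q_0$. Taking $g=1_{Q_0}$ in (18) gives $|Q_0|\Theta\le\sum_{n\ge1}(Cst)^n$. Thus $\Theta|B(0,3R)|\le1$ for $s=c/t$.

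Apply Theorem 4 with droplets as the objects. Set $f'(A,A')=-1$ if a point of $A$ is near a point of $A'$, and $f'=0$ otherwise. Take the energy
$$U'(A_1,\dots,A_k)=U\Big(\bigcup_iA_i\Big)-\sum_iU(A_i).$$
On admissible families, no term of $U'$ comes from a near pair. So (15) allows $b'(A)=|A|$. By (8) and Lemma 7, we may take $w'(A_1,\dots,A_k)=\sum_{J\text{ transversal}}w^*(J)$.

With $a(A)=3|A|$, equations (15) and (18) bound the left side of (7) by
$$|A|\Big(1+\Theta|B(0,3R)|+\sum_{k\ge1}(\Theta\|q\|_1)^k\Big)\le3|A|.$$
Hence (2) holds for the Boltzmann factor $\Psi$ of the droplet gas.

Every admissible configuration splits uniquely into mutually non-near droplets. So (9) applies with $g=\psi1_{\rm droplet}$. Singling out the droplet containing $x_1$ gives
$$\sum_{m\ge1}\frac{s^m}{(m-1)!}\int_{x_1\in[0,1]^d}|\psi^{\mathsf T}(x_1,\dots,x_m)|\,dx\le\int|A\cap[0,1]^d|\,e^{3|A|}d\mu'(A)=\Theta<\infty.$$
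Thus $\mathcal R\ge s$. ∎

Since $\psi(X)\le e^{b_R|X|}$, we may take $t=R^de^{b_R}$. This completes part 1.

### 5.4 The prefactor: part 3

We show that every sphere either loses energy of order $M$ or is confined by $d$ neighbours to a volume of order $M^{-d}$.

**The shape of the well.** By (14), $\varepsilon(h,z)=z\mathcal V(h)+E(h,z)$, where $\mathcal V(h)=|K_0\cap A_h|$ and $E=O(z^2)$. For AO, $E=0$.

For HS, apply Lemma 6 with the fixed activity $1/v$. Its bounds then hold on a disc about $z=0$, with radius and constants depending only on $d$. For small $\lambda$, Cauchy's estimate gives
$$|E(h,\lambda)-E(0,\lambda)|\le C_d\lambda^2M\min(h,1).$$
The function $\mathcal V$ is convex, because $-\mathcal V'(h)$ is the area of the middle section of the lens, which decreases in $h$. Also $\mathcal V(h)=0$ for $h\ge1$, and $\mathcal V(0)\ge c_dM$. Under the hypotheses of part 3, with $\lambda_0(d)$ small, it follows that
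$$\varepsilon(h)\le\varepsilon(0)-2c_0M\min(h,1)\tag{19}$$
for some $c_0>0$. In particular $\varepsilon_R=\varepsilon(0)$, and letting $h\to\infty$ gives $\varepsilon(0)\ge2c_0M$. The upper bound in part 3 now follows from parts 1 and 2.

**Geometry.** We use the following published result. A closed hemisphere of $S^2$ contains at most nine points at mutual angular distance at least $60^\circ$ [FT]. The nine-point arrangement is unique up to isometry, and six of its points form a regular hexagon on the equator [K].

**Lemma 9.** *Let $d\in\{2,3\}$. There is $c_1>0$ with the following property. Among any $\tau_d$ unit vectors with pairwise inner products at most $\frac12+c_1$, there are $d$ that have negative first coordinate and whose determinant has modulus at least $c_1$.*

**Proof.** By compactness, it suffices to find $d$ independent vectors with negative first coordinate when the inner products are at most $\frac12$. For $d=2$ the vectors form a regular hexagon, and the claim is clear.

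For $d=3$ there are twelve vectors. Suppose those with negative first coordinate do not span. Then they lie on an open half of a great circle, which holds at most three. By the quoted result there are exactly three, and six of the other vectors form a regular hexagon on the equator.

The outer two of the three are at least $120^\circ$ apart, so one of them is within $30^\circ$ of the equator. Its inner product with some vertex of the hexagon is at least $\cos^230^\circ=\frac34$. This is a contradiction. ∎

**The integral.** Consider an admissible configuration in $Q_1\times\dots\times Q_n$. Call $i$ *good* if it has $\tau_d$ neighbours $j$ with $h_{ij}\le1$, and *bad* otherwise.

For good $i$, the directions to these neighbours have inner products at most $\frac12+O(1/R)$. Lemma 9 selects $d$ of the neighbours, which we call the *parents* of $i$. Parents have smaller first coordinate, so the parent relation is acyclic.

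Split each pair term in (16) equally between its endpoints. By (19),
$$\psi\le e^{n(\tau_d\varepsilon(0)/2+1)}\prod_ig_i.$$
For bad $i$ we take $g_i=e^{-c_0M}$. For good $i$ we take
$$g_i=1\{|\det|\ge c_1\}\prod_{j\text{ parent of }i}1\{h_{ij}\ge0\}\,e^{-c_0Mh_{ij}},$$
where $\det$ is the determinant of the unit vectors from $x_i$ to its parents.

Parents lie in adjacent cubes. So there are at most $C^n$ acyclic assignments of types and parents. For each assignment, integrate children before their parents.

- A bad point contributes at most $R^de^{-c_0M}\le M^{-d}$.
- For a good point, change variables from $x_i$ to its $d$ gaps $h_{ij}$. The Jacobian has modulus $|\det|\ge c_1$. The map is at most two-to-one there, because $d$ spheres with affinely independent centres have at most two common points. The contribution is at most $2c_1^{-1}(c_0M)^{-d}$.

Thus Proposition 8 applies with $t=CM^{-d}e^{\tau_d\varepsilon(0)/2}$. This proves the lower bound in part 3 and completes the proof of Theorem 3. ∎

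## References

[BK] D. Brydges, T. Kennedy, *Mayer expansions and the Hamilton–Jacobi equation*, J. Stat. Phys. 48 (1987).

[DIS] M. Duneau, D. Iagolnitzer, B. Souillard, *Strong cluster properties for classical systems with finite range interaction*, Comm. Math. Phys. 35 (1974).

[FT] G. Fejes Tóth, *Ten-neighbour packing of equal balls*, Period. Math. Hungar. 12 (1981).

[G+] A. Göbel, M. Jenssen, M. Michelen, M. Pappik, W. Perkins, L. Schiller, *Uniqueness, analyticity and mixing for Gibbs point processes via spectral gaps*, arXiv:2606.28009.

[H] T. L. Hill, *Statistical Mechanics*, McGraw-Hill, 1956.

[HPP] T. Helmuth, M. Pappik, W. Perkins, *Simple analyticity criteria for repulsive multi-body potentials*, arXiv:2509.04287.

[J] S. Jansen, *Mayer and virial series at low temperature*, arXiv:1109.6568.

[JT] S. Jansen, D. Tsagkarogiannis, *Cluster expansions with renormalized activities and applications to colloids*, arXiv:1903.01825. Numbering refers to the March 2019 version.

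[K] G. Kertész, *Nine points on the hemisphere*, in Intuitive Geometry (Szeged, 1991), Colloq. Math. Soc. János Bolyai 63 (1994).

[Mo] H. Moraal, *The Kirkwood–Salsburg equation and the virial expansion for many-body potentials*, Phys. Lett. A 59 (1976).

[MP] M. Michelen, W. Perkins, *Analyticity for classical gasses via recursion*, Comm. Math. Phys. 399 (2023); arXiv:2008.00972.

[N] J. P. Neumann, *A multi-body Dobrushin–Sokal criterion, Part II*, arXiv:2606.29404.

[NST] T. X. Nguyen, G. Scola, D. Tsagkarogiannis, *Free energy expansions for renormalized systems for colloids*, arXiv:2310.07411.

[P] O. Penrose, *Convergence of fugacity expansions for classical systems*, in Statistical Mechanics: Foundations and Applications, Benjamin, 1967.

[PS] A. Procacci, B. Scoppola, *The gas phase of continuous systems of hard spheres interacting via n-body potential*, Comm. Math. Phys. 211 (2000).

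[PU] S. Poghosyan, D. Ueltschi, *Abstract cluster expansion with applications to statistical mechanical systems*, arXiv:0811.4281.

[PY] A. Procacci, S. A. Yuhjtman, *Convergence of Mayer and virial expansions and the Penrose tree-graph identity*, arXiv:1508.07379.
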